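\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcounter{rem}
\newcommand{\rem}{\refstepcounter{rem}\noindent{\sc Remark \therem}\ }
\newcommand{\bPf}{\noindent\textsc{Proof\ }}
\newcommand{\ePf}{\hspace*{\fill}~$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\ord}{{\rm ord}}

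\begin{document}
\title{The Kervaire--Murthy Conjectures:\\ Exact Criteria and an Asymptotic Form for All Odd Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kervaire and Murthy attached two groups $V_n^+$ and $\cV_n^+$ to the integral group ring of a cyclic $p$-group and compared them with cyclotomic class groups when $p$ is semi-regular. We describe both groups as explicit quotients of Iwasawa algebras for every odd $p$ and find their structure for large $n$. The Kervaire--Murthy conjectures follow up to bounded error for all semi-regular $p$, and in general this asymptotic form is equivalent to Greenberg's Conjecture. We also show that the exact conjectures are equivalent to explicit conditions on $p$-adic $L$-functions.
\end{abstract}

\section{Introduction}
Let $p$ be an odd prime and choose primitive $p^{n+1}$th roots of unity $\zeta_n$ with $\zeta_{n+1}^p=\zeta_n$. We write $E_n$ for the unit group of $K_n=\Q(\zeta_n)$ and $A_n$ for the $p$-part of its class group. Put
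\[
\cA_n=\Z[X]/(X^{p^{n+1}}-1)\qquad\mbox{and}\qquad R_n=\F_p[X]/(X^{p^n}-1).
\]
The group ring $\cA_n$ is the fibre product of $\cA_{n-1}$ and $\Z[\zeta_n]$ over $R_n$, so there is a Mayer--Vietoris sequence (see~\cite{KM})
\begin{equation}\label{eq:MV}
0\rightarrow V_n\rightarrow\Pic(\cA_n)\rightarrow\Pic(\cA_{n-1})\oplus\Cl(K_n)\rightarrow 0.
\end{equation}
Here $V_n$ is the quotient of $R_n^\times$ by the images of $E_n$ and $\cA_{n-1}^\times$. Dividing by the image of $E_n$ alone gives a group $\cV_n$ mapping onto $V_n$. Both are $p$-groups, because cyclotomic units represent all of $\F_p^\times$. Both therefore split into plus and minus parts under $X\mapsto X^{-1}$.

Kervaire and Murthy~\cite{KM} computed the minus parts in 1977. Call $p$ \emph{semi-regular} if $A_0^+=0$. For such $p$ they also embedded the character group of $\cV_n^+$ in $A_{n-1}$. The conjectures that bear their names assert that, for semi-regular $p$ and all $n\geq 1$,
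\begin{description}
\item[(KM1)] the surjection $\cV_n^+\rightarrow V_n^+$ is bijective;
\item[(KM2)] the embedding is bijective, that is, $|\cV_n^+|=|A_{n-1}|$.
\end{description}
A third statement is usually listed with these (see~\cite{HS}):
\begin{description}
\item[(KM3)] $V_n^+\cong(\Z/p^n\Z)^r$, where $r$ is the index of irregularity of $p$.
\end{description}
Our aim is to determine $V_n^+$ and $\cV_n^+$ with no hypothesis on $p$, and to say exactly when the conjectures are true.

In Section~\ref{sec:local} we use one norm-coherent sequence in each eigenspace to parametrise the units of $R_n$ and of $\Z_p\otimes\cA_n$. Section~\ref{sec:global} brings in the global units and presents each eigenspace of $V_n^+$ and $\cV_n^+$ as a quotient of $\Z_p[[T]]$.

Section~\ref{sec:large} treats large $n$ for arbitrary odd $p$. We show that each of $V_n^+$ and $\cV_n^+$ is a sum of $\lambda^--\lambda^+$ cyclic groups of orders $p^{n-c_i}$, with constant $c_i$, where $\lambda^\pm$ are the Iwasawa invariants of the $A_n^\pm$. Consequently the kernel in (KM1) and the cokernel in (KM2) have eventually constant order for every semi-regular prime. For general $p$, the ratio $|V_n^+|/|A_{n-1}|$ is eventually constant if and only if Greenberg's Conjecture $\lambda^+=0$ holds. We also obtain a growth formula of Iwasawa type for $\Pic(\cA_n)$.

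In Section~\ref{sec:semi} the prime is semi-regular. We prove that (KM1) and (KM2) both hold for all $n$ \emph{if and only if}, for every irregular index $j$,
\begin{equation}\label{eq:crit}
p^2\nmid B_{1,\omega^{j-1}}\quad\mbox{and the $\lambda$-invariant of $L_p(s,\omega^j)$ is at most $p-2$.}
\end{equation}
We also give separate criteria for (KM2) and (KM3), and show that the second half of~(\ref{eq:crit}) alone implies (KM1).

The closest earlier work is that of Ullom~\cite{Ullom}. Assuming semi-regularity and restrictions on the Iwasawa polynomials, he showed that $V_n^+\cong(\Z/p^n\Z)^r\oplus(\Z/p^{n-1}\Z)^{\lambda^--r}$. The sufficiency of~(\ref{eq:crit}) is thus essentially his; our contribution is its necessity. Helenius and Stolin~\cite{HS} and Stolin~\cite{Stolin} study weak versions of the conjectures for semi-regular $p$ and relate them to Iwasawa invariants (see Remark~\ref{rem:HS}). Oliver~\cite{Oliver} studied the same class groups by $p$-adic methods, and we claim no novelty for the local calculations of Section~\ref{sec:local}.

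We should say plainly what is \emph{not} achieved. We do not prove~(\ref{eq:crit}) for every semi-regular prime, so the exact conjectures are neither proved nor refuted in general. Our results show that this question about generalised Bernoulli numbers is precisely what remains of them.

Some notation: the group $\Z_p^\times=\Delta\times(1+p\Z_p)$ acts on all our rings through $X\mapsto X^a$ and $\zeta_n\mapsto\zeta_n^a$. We write $\omega$ for the Teichm\"uller character and $M^{(j)}$ for the $\omega^j$-eigenspace of a $\Z_p[\Delta]$-module $M$. For a finite group or a group of local units, $M^{(j)}$ refers to its Sylow pro-$p$ subgroup. Put $\kappa=1+p$ and let $\Lambda=\Z_p[[T]]$ act with $1+T$ acting as $\kappa\in\Z_p^\times$. Unit groups are written additively when regarded as $\Lambda$-modules. Finally, put
\[
P_{-1}=1,\qquad P_k=(1+T)^{p^k}-1,\qquad \nu_k=P_k/P_{k-1}\qquad(k\geq0).
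\]
The binomial theorem gives
\begin{equation}\label{eq:nu}
\nu_{k+1}\equiv p+P_k^{\,p-1}\pmod{pP_k}\qquad(k\geq 0).
\end{equation}

\section{Local Units of the Group Ring}\label{sec:local}
Unless otherwise stated, $j$ is a fixed even integer with $2\leq j\leq p-3$. Put
\[
U_n=(\Z_p[\zeta_n]^\times)^{(j)}\qquad\mbox{and}\qquad\cU_n=((\Z_p\otimes\cA_n)^\times)^{(j)}.
\]
By a theorem of Iwasawa~\cite[Thm.~13.54]{Wash}, there is a norm-coherent sequence $(u_n)_n$ such that each $U_n$ is free over $\Lambda/(P_n)$ on $u_n$. By Coleman's theorem~\cite[Thm.~13.38]{Wash}, there is a unique $w\in\Z_p[[X-1]]^\times$ with $w(\zeta_n)=u_n$ for all $n$. Uniqueness places $w$ in the $\omega^j$-eigenspace.

Since $\Delta$ acts trivially on $\Z_p^\times$, the series $w$ and all elements of $\cU_n$ take the value $1$ at $X=1$. An element of $\cU_n$ is therefore determined by its values at $\zeta_0,\ldots,\zeta_n$. Put $w_i=w(X^{p^i})$. Norm-coherence gives, in additive notation,
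\begin{equation}\label{eq:values}
w_i(\zeta_k)=u_{k-i}=\frac{P_k}{P_{k-i}}\,u_k\quad\mbox{if $i\leq k$},\qquad w_i(\zeta_k)=0\quad\mbox{if $i>k$.}
\end{equation}
If $\bar w$ denotes the image of $w$ in $R_n$, then $u_n$ maps to $\bar w$ and $w_i$ maps to $p^i\bar w$.

Let $I_n$ be the ideal of $\Lambda$ generated by $P_n/\nu_0,\ldots,P_n/\nu_n$. Then $I_0=\Lambda$ and $I_{n+1}=\nu_{n+1}I_n+(P_n)$, so~(\ref{eq:nu}) yields
\begin{equation}\label{eq:I}
I_{n+1}=pI_n+(P_n)\qquad\mbox{and}\qquad I_n=(p^n,\,p^{n-1}P_0,\ldots,\,pP_{n-2},\,P_{n-1}).
\end{equation}

\begin{prop}\label{prop:local}
Let $n\geq0$.
\begin{enumerate}
\item[(i)] $(R_n^\times)^{(j)}$ is generated over $\Lambda$ by $\bar w$, whose annihilator is $I_n$.
\item[(ii)] $\cU_n$ is generated over $\Lambda$ by the images of $w_0,\ldots,w_n$.
\end{enumerate}
\end{prop}
\bPf The surjection of local rings $\Z_p[\zeta_n]\rightarrow R_n$ is surjective on units, so $\bar w$ is a generator. For $0\leq i\leq n$ put $y_i=P_{n-1-i}w_i$. By~(\ref{eq:values}), $y_i$ is trivial in $\cU_{n-1}$ and $y_i(\zeta_n)=(P_n/\nu_{n-i})u_n$. These two components have the same image in $R_n$, so $I_n$ kills $\bar w$.

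We now count. The group $(p,P_{n-1})/I_n$ is a quotient of $p\Lambda/pI_{n-1}$. By induction, $|\Lambda/I_n|\leq p^N$ where $N=1+p+\cdots+p^{n-1}$. On the other hand, the filtration of $R_n^\times$ by the subgroups $1+(X-1)^mR_n$ has, for each $1\leq m<p^n$, a graded piece of order $p$ on which $\Delta$ acts by $\omega^m$. Exactly $N$ of these $m$ are congruent to $j$ modulo $p-1$. Hence $|(R_n^\times)^{(j)}|=p^N$, which proves (i).

For (ii) we use induction, starting from $\cU_{-1}=0$. It suffices to treat an element of $\cU_n$ that is trivial in $\cU_{n-1}$. By (i), its value at $\zeta_n$ lies in $I_nu_n$, so it is a $\Lambda$-linear combination of the $y_i$.\ePf

\section{Global Units and the Ideals $H_n$ and $J_n$}\label{sec:global}
We first dispose of the remaining even eigenspace.

\begin{lemma}\label{lem:zero}
$\cV_n^{(0)}=V_n^{(0)}=0$ for all $n\geq0$.
\end{lemma}
\bPf Let $\Q_n=K_n^\Delta$. The Galois group of the maximal pro-$p$ extension of $\Q$ unramified outside $p$ has procyclic abelianisation, so it is procyclic. Hence the maximal abelian pro-$p$ extension of $\Q_n$ unramified outside $p$ is $\Q_\infty=\bigcup_m\Q_m$. By class field theory, the quotient of $(\Z_p[\zeta_n]^\times)^{(0)}$ by the image of $(\Z_p\otimes E_n)^{(0)}$ embeds in $\Gal(\Q_\infty/\Q_n)$. The local unit $1+p$ has norm $(1+p)^{p^n}$ from $\Q_n$ to $\Q$, so it maps to a generator. But $1+p$ is trivial in $R_n$.\ePf

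Let $\cE_k=(\Z_p\otimes E_k)^{(j)}$ and let $\fe_k\supset(P_k)$ be the ideal of $\Lambda$ for which $\fe_ku_k$ is the image of $\cE_k$ in $U_k$. Taking norms shows that $\fe_{k+1}\subset\fe_k$. We call $(a_0,\ldots,a_{n-1})\in\Lambda^n$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{i=0}^k a_i\,\frac{P_k}{P_{k-i}}\in\fe_k\qquad\mbox{for $0\leq k\leq n-1$,}
\end{equation}
and we define ideals of $\Lambda$ by
\[
H_n=I_n+\fe_n,\qquad J_n=H_n+\Big\{\sum_{i=0}^{n-1}p^ia_i:\ (a_i)_i\mbox{ admissible}\Big\}.
\]

\begin{thm}\label{thm:pres}
For every odd $p$ and every $n\geq1$, the map $a\mapsto a\bar w$ induces isomorphisms
\[
\Lambda/H_n\cong\cV_n^{(j)}\qquad\mbox{and}\qquad\Lambda/J_n\cong V_n^{(j)}.
\]
Moreover $pH_n\subset H_{n+1}\subset H_n$ and $pJ_n\subset J_{n+1}\subset J_n$.
\end{thm}
\bPf The first isomorphism is immediate from Proposition~\ref{prop:local}(i). For the second, let $\cM=\Z\times\prod_{k<n}\Z[\zeta_k]$, which contains $\cA_{n-1}$ with $p$-power index. Then $\cA_{n-1}^\times$ is the kernel of the map from $\cM^\times$ to the finite group $(\Z_p\otimes\cM)^\times/(\Z_p\otimes\cA_{n-1})^\times$. Tensoring with $\Z_p$ and taking eigenspaces, we find
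\[
(\Z_p\otimes\cA_{n-1}^\times)^{(j)}=\ker\Big(\prod_{k<n}\cE_k\longrightarrow\Big(\prod_{k<n}U_k\Big)\Big/\,\cU_{n-1}\Big).
\]
The image of this group in $\cU_{n-1}$ thus consists of the elements whose value at each $\zeta_k$ lies in $\fe_ku_k$. By Proposition~\ref{prop:local}(ii) and~(\ref{eq:values}), these are the sums $\sum_ia_iw_i$ with $(a_i)_i$ admissible. Such a sum maps to $(\sum_ip^ia_i)\bar w$ in $R_n$, which gives the second isomorphism.

The ring homomorphism $R_n\rightarrow R_{n+1}$ with $X\mapsto X^p$ sends $a\bar w$ to $pa\bar w$. It is compatible with $\Z[\zeta_n]\subset\Z[\zeta_{n+1}]$ and with the map $\cA_{n-1}\rightarrow\cA_n$ given by $X\mapsto X^p$. Hence $pH_n\subset H_{n+1}$ and $pJ_n\subset J_{n+1}$. The other inclusions hold because $I_{n+1}\subset I_n$, $\fe_{n+1}\subset\fe_n$ and $p^n\in I_n$, and because a truncated admissible tuple is admissible.\ePf

The ideals $\fe_k$ can be made explicit. Let $F\in\Lambda$ be the power series with $F(\kappa^s-1)=L_p(s,\omega^j)$. Let $\iota$ be the involution of $\Lambda$ sending $1+T$ to $\kappa(1+T)^{-1}$, and put $f=\iota(F)$. Thus
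\begin{equation}\label{eq:fvalues}
f(0)=L_p(1,\omega^j)\qquad\mbox{and}\qquad f(p)=F(0)=-B_{1,\omega^{j-1}}.
\end{equation}
The $\omega^j$-component $\eta_k$ of $1-\zeta_k$ generates the cyclotomic units in $\cE_k$. Iwasawa's theorem~\cite[Thm.~13.56]{Wash} states that the image of $\Lambda\eta_k$ in $U_k$ is $\Lambda fu_k$. Write $\Lambda_k=\Lambda/(P_k)$ and put
\[
\fD_k=\{\phi(\eta_k):\phi\in\Hom_{\Lambda_k}(\cE_k,\Lambda_k)\}.
\]
For a fractional ideal $\fb$ of $\Lambda_k$, let $\fb^{-1}=\{a\in\Q\otimes\Lambda_k:a\fb\subset\Lambda_k\}$.

\begin{prop}\label{prop:D}
$\fe_k/(P_k)=f\,\fD_k^{-1}$ for all $k\geq0$. If $p$ is semi-regular then $\fe_k=(f,P_k)$.
\end{prop}
\bPf The module $\cE_k$ is $\Z_p$-free of rank $p^k$ and contains $\Lambda_k\eta_k$ with finite index. So $\cE_k=\fb\eta_k$ for a fractional ideal $\fb$, and then $\fD_k=\fb^{-1}$ and $\fe_k/(P_k)=f\fb$. Lattices over the group ring $\Lambda_k$ are reflexive, so $\fb=\fD_k^{-1}$. If $p$ is semi-regular, the index of the cyclotomic units is prime to $p$ at every level~\cite[Thms.~8.2 and 10.4]{Wash}, so $\fb=\Lambda_k$.\ePf

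\rem The ideal $\fD_k$ is the $\omega^j$-component of one introduced by Solomon~\cite[\S3]{Sol}. He describes it modulo any power of $p$ by power-residue symbols of cyclotomic units. Thus $V_n^+$ is determined by $p$-adic $L$-functions and such symbols, whether or not $p$ is semi-regular.

\section{Large $n$ and Greenberg's Conjecture}\label{sec:large}
Let $K_\infty=\bigcup_nK_n$. Let $M_\infty$ be its maximal abelian pro-$p$ extension unramified outside $p$, and $L_\infty\subset M_\infty$ the maximal unramified subextension. Put $\fX=\Gal(M_\infty/K_\infty)^{(j)}$ and let $x\in\fX$ be the image of $(u_n)_n$ under the reciprocity map.

By the Ferrero--Washington theorem~\cite{FW}, each $\varprojlim A_n^{(i)}$ is finitely generated over $\Z_p$. We denote its rank by $\lambda_i$, so that $\lambda^+$ and $\lambda^-$ are the sums of the $\lambda_i$ over even and odd $i$ modulo $p-1$. Recall that $\lambda_0=\lambda_1=0$. We need two standard facts (see~\cite[\S\S13.1, 13.5 and 15.5]{Wash}).
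\begin{enumerate}
\item[(a)] $\fX$ is $\Z_p$-free of rank $\lambda_{1-j}$.
\item[(b)] Class field theory gives compatible exact sequences
\[
\cE_n\rightarrow U_n\rightarrow\fX/P_n\fX\rightarrow A_n^{(j)}\rightarrow0.
\]
\end{enumerate}
From (b) we obtain $\fX/\Lambda x\cong\varprojlim A_n^{(j)}$ and
\begin{equation}\label{eq:e}
\fe_n=\{a\in\Lambda:ax\in P_n\fX\}.
\end{equation}
The ring $S=\Lambda/\Ann(x)\cong\Lambda x$ is therefore $\Z_p$-free of rank $\lambda_{1-j}-\lambda_j$. Since $\Ann(x)\subset\fe_n$, Theorem~\ref{thm:pres} becomes
\begin{equation}\label{eq:S}
\cV_n^{(j)}\cong S/H_nS\qquad\mbox{and}\qquad V_n^{(j)}\cong S/J_nS.
\end{equation}
The next lemma shows that the units of the group ring contribute only a bounded amount.

\begin{lemma}\label{lem:bound}
There is an integer $c\geq 0$ such that $p^nS\subset H_nS\subset J_nS\subset p^{n-c}S$ for all $n\geq c$.
\end{lemma}
\bPf Only the last inclusion needs proof. Let $O$ be the image of $\Lambda$ in ${\rm End}_{\Z_p}(\fX)$. Since $T$ is nilpotent in $O/pO$, we can choose $m$ with $P_m\in pO$. For $k\geq m$, equation~(\ref{eq:nu}) gives $\nu_{k+1}\in p(1+P_kO)$, and hence $P_k\in p^{k-m+1}O$. We claim that
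\begin{equation}\label{eq:approx}
P_k/P_{k-i}\equiv p^i\pmod{p^{k-m}O}\qquad\mbox{for $k\geq m$ and $0\leq i\leq k$.}
\end{equation}
If $k-i\geq m$, the left side is $\nu_{k-i+1}\cdots\nu_k\in p^i(1+P_{k-i}O)$ and the claim follows. If $k-i<m$, both sides lie in $p^{k-m}O$.

Now let $n>m$ and let $(a_i)_i$ be admissible. Combining~(\ref{eq:adm}), (\ref{eq:e}) and~(\ref{eq:approx}) at $k=n-1$ gives $(\sum_ip^ia_i)x\in p^{n-1-m}\fX$. The modules $I_nx$ and $\fe_nx$ also lie in $p^{n-1-m}\fX$, by~(\ref{eq:I}) and~(\ref{eq:e}). Thus $J_nx\subset\Lambda x\cap p^{n-1-m}\fX$. If $p^b$ kills the torsion of $\fX/\Lambda x$, this intersection lies in $p^{n-1-m-b}\Lambda x$ for $n\geq1+m+b$. Take $c=1+m+b$.\ePf

\begin{thm}\label{thm:large}
Let $p$ be any odd prime and put $t=\lambda^--\lambda^+$. There are integers $c_i,c_i'\geq0$ such that, for all sufficiently large $n$,
\[
V_n^+\cong\bigoplus_{i=1}^{t}\Z/p^{n-c_i}\Z\qquad\mbox{and}\qquad\cV_n^+\cong\bigoplus_{i=1}^{t}\Z/p^{n-c_i'}\Z.
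\]
In particular, the kernel of $\cV_n^+\rightarrow V_n^+$ has eventually constant order. Furthermore,
\[
\varprojlim\cV_n^+\cong\varprojlim V_n^+\cong\Gal(M_\infty/L_\infty)^+,
\]
where the limits are taken along the projections $R_{n+1}\rightarrow R_n$.
\end{thm}
\bPf By Theorem~\ref{thm:pres} and Lemma~\ref{lem:bound}, the lattices $p^{-n}J_nS$ in $\Q\otimes S$ increase with $n$ and lie between $S$ and $p^{-c}S$. They are therefore eventually equal to a fixed lattice $L\supset S$. By~(\ref{eq:S}) we then have $V_n^{(j)}\cong S/p^nL$. This has the stated shape, with $\lambda_{1-j}-\lambda_j$ summands, the $p^{c_i}$ being the elementary divisors of $S$ in $L$. The same argument applies to $H_n$.

Lemma~\ref{lem:bound} also shows that both limits have $\omega^j$-component $S\cong\Lambda x=\Gal(M_\infty/L_\infty)^{(j)}$. Now sum over $j$. The $\omega^0$-components vanish by Lemma~\ref{lem:zero} and its proof.\ePf

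Greenberg's Conjecture~\cite{Gr} for the maximal real subfield of $K_0$ states that $\lambda^+=0$. It holds trivially when $p$ is semi-regular.

\begin{cor}\label{cor:Gr}
For any odd $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda^+=0$.
\item[(ii)] $|V_n^+|/|A_{n-1}|$ and $|\cV_n^+|/|A_{n-1}|$ are eventually constant.
\item[(iii)] $|\cV_n^+|/|A_{n-1}|$ does not tend to $0$.
\end{enumerate}
In particular, (KM1) and (KM2) hold up to groups of eventually constant order for every semi-regular prime.
\end{cor}
\bPf By Theorem~\ref{thm:large} and Iwasawa's class number formula, each ratio is a constant multiple of $p^{-2\lambda^+n}$ for large $n$.\ePf

In the full Picard group the invariant $\lambda^+$ cancels.

\begin{cor}
For any odd $p$ there are integers $a$ and $b$ such that
\[
\ord_p\big|(\Z_p\otimes\Pic(\cA_n))^+\big|=\lambda^-\,\frac{n(n+1)}{2}+an+b\qquad\mbox{for all large $n$.}
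\]
\end{cor}
\bPf By~(\ref{eq:MV}), passing from $n-1$ to $n$ increases the left side by $\ord_p|V_n^+|+\ord_p|A_n^+|$. For large $n$ this is $\lambda^-n$ plus a constant.\ePf

\section{The Semi-Regular Case: Exact Criteria}\label{sec:semi}
From now on $p$ is semi-regular. If $p\nmid B_j$ then $f$ is a unit and $\cV_n^{(j)}=A_{n-1}^{(1-j)}=0$. We may therefore suppose that $j$ is one of the $r$ irregular indices.

Here $S=\Lambda/(f)$, which is $\Z_p$-free of rank $d=d_j:=\lambda_{1-j}\geq1$. This rank is the $\lambda$-invariant of $L_p(s,\omega^j)$. Let $\fm=(p,T)$ be the maximal ideal of $S$. By Proposition~\ref{prop:D},
\[
\fe_kS=P_kS\qquad\mbox{and}\qquad H_nS=I_nS.
\]
We begin with (KM2). Normalise $\ord_p$ by $\ord_p(p)=1$, and call a Dirichlet character \emph{wild} if its order and conductor are powers of $p$. The trivial character is included.

\begin{thm}\label{thm:KM2}
Let $N\geq1$. Then (KM2) holds for all $1\leq n\leq N$ if and only if
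\[
\ord_p(B_{1,\omega^{j-1}\psi})\leq1
\]
for every irregular index $j$ and every wild $\psi$ of order less than $p^N$.
\end{thm}
\bPf For semi-regular $p$, the group $A_{n-1}$ is the sum over the irregular $j$ of the groups $A_{n-1}^{(1-j)}\cong\Lambda/(F,P_{n-1})$, by~\cite[Thm.~10.16]{Wash}. Put $Q_k=\iota(P_k)$. Applying $\iota$ gives $|A_{n-1}^{(1-j)}|=|S/Q_{n-1}S|$. In particular, no $Q_k$ is a zero-divisor in $S$.

We have $Q_n\equiv-(1+T)^{-p^n}P_n$ modulo $p^{n+1}$, and $p^{n+1}\in pI_n$. So~(\ref{eq:I}) gives $I_{n+1}=pI_n+(Q_n)$. Thus $Q_{n-1}\in I_n$, and (KM2) holds at level $n$ if and only if $I_nS=Q_{n-1}S$ for every $j$.

This equality is trivial for $n=0$. If it holds for some $n\geq0$, then
\[
I_{n+1}S=Q_{n-1}\big(pS+\iota(\nu_n)S\big)\qquad\mbox{and}\qquad Q_nS=Q_{n-1}\,\iota(\nu_n)S.
\]
It then holds for $n+1$ exactly when $p$ kills
\[
S/\iota(\nu_n)S\cong\Lambda/(F,\nu_n)\cong\Z_p[\xi]/(F(\xi-1)),
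\]
where $\xi$ is a primitive $p^n$th root of unity. As $\xi$ varies, the values $F(\xi-1)$ are the numbers $-B_{1,\omega^{j-1}\psi}$ with $\psi$ wild of order $p^n$ (see~\cite[Thm.~7.10]{Wash}). The result follows by induction.\ePf

Next we turn to (KM1).

\begin{thm}\label{thm:KM1}
Let $j$ be an irregular index.
\begin{enumerate}
\item[(i)] Suppose that $d\leq p-2$, or that $d=p-1$ and $p^2\mid L_p(1,\omega^j)$. Then for all $n\geq1$,
\[
V_n^{(j)}=\cV_n^{(j)}\cong\Z/p^n\Z\oplus(\Z/p^{n-1}\Z)^{d-1}.
\]
\item[(ii)] Suppose that $d\geq p-1$ and $p^2\nmid L_p(1,\omega^j)$. Then $V_n^{(j)}$ is a proper quotient of $\cV_n^{(j)}$ for every $n\geq2$.
\item[(iii)] $V_2^{(j)}$ is a proper quotient of $\cV_2^{(j)}$ only in case (ii).
\end{enumerate}
\end{thm}
\bPf (i) The ideal $(f)$ is generated by a distinguished polynomial of degree $d$, whose constant term is $L_p(1,\omega^j)$ up to a unit. Either hypothesis therefore implies $T^{p-1}\in p\fm$. By~(\ref{eq:nu}) and induction,
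\[
\nu_{k+1}\in p(1+p^k\fm)\qquad\mbox{and}\qquad P_kS=p^kTS\qquad\mbox{for all $k\geq0$.}
\]
It follows that $I_nS=p^{n-1}\fm$, and that $P_{n-1}/P_{n-1-i}\equiv p^i$ modulo $p^{n-1}\fm$ for $0\leq i<n$. For an admissible tuple, condition~(\ref{eq:adm}) at $k=n-1$ now gives $\sum_ip^ia_i\in p^{n-1}\fm$. Hence $J_nS=I_nS=p^{n-1}\fm$. The structure can be read off from the $\Z_p$-bases $1,T,\ldots,T^{d-1}$ of $S$ and $p,T,\ldots,T^{d-1}$ of $\fm$.

(ii) The distinguished polynomial is now Eisenstein. So $S$ is a discrete valuation ring, with valuation $v$ satisfying $v(T)=1$ and $v(p)=d$. Let $m\geq1$ be maximal with $(p-1)p^{m-1}\leq d$. From~(\ref{eq:nu}) we obtain inductively
\[
v(P_k)=p^k\quad(0\leq k<m),\qquad v(P_m)\geq p^m,
\]
\[
v(\nu_k)\geq v(\nu_k-p)=(p-1)p^{k-1}\quad(1\leq k\leq m),\qquad v(\nu_k)=d\quad(k>m).
\]
Equation~(\ref{eq:I}) then shows that $v(I_nS)\geq p^{n-1}$ for $1\leq n\leq m+1$, and that $I_{n+1}S=pI_nS$ for $n\geq m+1$.

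For $2\leq n\leq m+1$, consider the tuple with
\[
a_0=-\nu_{n-1}P_{n-3},\qquad a_1=P_{n-3},\qquad a_i=0\quad(i\geq2).
\]
The sum in~(\ref{eq:adm}) vanishes for $k=n-1$. For $k\leq n-2$ we have $a_0\in P_kS$, because $v(\nu_{n-1})\geq p^{n-2}=v(P_{n-2})$. If also $k\geq1$, then $a_1\nu_k$ is a multiple of $P_{k-1}\nu_k=P_k$. So the tuple is admissible. However,
\[
v(a_0+pa_1)=(p-1)p^{n-2}+v(P_{n-3})<p^{n-1},
\]
so $J_nS\neq I_nS$. This inequality persists for $n>m+1$, since $pJ_n\subset J_{n+1}$ by Theorem~\ref{thm:pres}, while $I_{n+1}S=pI_nS$ for $n\geq m+1$.

(iii) We have $I_2=(p^2,pT,T^p)$. An admissible pair satisfies $a_0\in TS$ and $a_0+a_1\nu_1\in P_1S$. The second condition gives
\begin{equation}\label{eq:two}
a_0+pa_1\equiv(p-\nu_1)a_1\equiv-T^{p-1}a_1\pmod{I_2S}.
\end{equation}
The two conditions together give $pa_1=0$ in $S/TS=\Z_p/(f(0))$. If $p^2\mid f(0)$, this forces $a_1\in\fm$, so the right side of~(\ref{eq:two}) lies in $I_2S$ and $J_2S=I_2S$. If $d\leq p-2$, the same conclusion follows from (i).\ePf

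We can now prove the criterion stated in the Introduction.

\begin{thm}\label{thm:main}
For a semi-regular prime $p$, the following are equivalent.
\begin{enumerate}
\item[(i)] (KM1) and (KM2) hold for all $n\geq1$.
\item[(ii)] (KM2) holds for $n=1$ and (KM1) holds for at least one $n\geq2$.
\item[(iii)] $p^2\nmid B_{1,\omega^{j-1}}$ and $d_j\leq p-2$ for every irregular index $j$.
\end{enumerate}
\end{thm}
\bPf Clearly (i) implies (ii). Assume (ii). Theorem~\ref{thm:KM2} and~(\ref{eq:fvalues}) give $p^2\nmid f(p)$. If $d\geq p-1$, then the coefficient of $T$ in $f$ is divisible by $p$, so $f(0)\equiv f(p)$ modulo $p^2$. Theorem~\ref{thm:KM1}(ii) would then contradict our assumption. This proves (iii).

Now assume (iii). Theorem~\ref{thm:KM1}(i) gives (KM1). If $\xi$ has order $p^n>1$, then
\[
\ord_p\big((\xi-1)^d\big)=\frac{d}{(p-1)p^{n-1}}<1.
\]
By Weierstrass preparation, this is also $\ord_pF(\xi-1)$. Since $\ord_pF(0)\leq1$ by hypothesis, Theorem~\ref{thm:KM2} gives (KM2).\ePf

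For completeness we treat (KM3) by the same method.

\begin{prop}\label{prop:KM3}
If $\lambda^-=r$ then (KM3) holds for all $n\geq1$. Otherwise it fails for every $n\geq2$.
\end{prop}
\bPf If $\lambda^-=r$, then every $d_j$ equals $1$ and Theorem~\ref{thm:KM1}(i) applies. In general, for $n\geq2$ we have $J_n\subset J_2\subset(p,f,T^{p-1})$, by Theorem~\ref{thm:pres} and~(\ref{eq:two}). So $V_n^{(j)}$ has $p$-rank at least $\min(d_j,p-1)$. If some $d_j\geq2$, the $p$-rank of $V_n^+$ therefore exceeds $r$.\ePf

\rem\label{rem:HS} It is stated in~\cite{HS} that $\lambda^-=r$ is equivalent to all three conjectures together. Our results agree with this as regards (KM1) and (KM3). By Theorem~\ref{thm:KM2}, however, (KM2) also requires $p^2\nmid B_{1,\omega^{j-1}}$. When $d_j=1$, this says that the zero of $F$ has valuation exactly $1$, and we see no way to deduce it from $\lambda^-=r$. Theorem~\ref{thm:main} and Proposition~\ref{prop:KM3} show that all three conjectures hold precisely when $\lambda^-=r$ and $|A_0|=p^r$.

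\end{document}
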